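\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{co}[df]{Corollary}
\newtheorem{lm}[df]{Lemma}
\newtheorem{cond}{Condition}
\renewcommand{\thecond}{\Alph{cond}}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\ovl}{\overline}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\im}{\mathbf i}

\title{Connes fusion of VOA modules\\ via transitivity of locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let $V$ be a strongly local unitary regular VOA of CFT type whose modules are unitarizable. Gui proved that if enough intertwining operators of $V$ have the strong intertwining and strong braiding properties, then unitary $V$-modules integrate to modules of the conformal net $\mc A_V$, and integration is an equivalence of ribbon categories onto its image.

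We give a short proof. Its analytic core is one lemma of Borchers type, deduced from Haag duality in the vacuum module. The lemma exhibits the inner product of Connes fusion inside the Huang--Lepowsky tensor product. This yields the positivity of the fusion forms, the tensorator, and the compatibility of the tensorator with associativity and braiding. Strong braiding is not assumed, and follows as a corollary.
\end{abstract}

\section{Introduction}

\subsubsection*{Background}

A strongly local unitary vertex operator algebra (VOA) $V$ generates a conformal net $\mc A_V$ \cite{CKLW18}. Each of the two has a braided category of modules. The tensor product of $V$-modules is defined through intertwining operators, following Huang and Lepowsky. That of $\mc A_V$-modules is Connes fusion, first computed for loop groups by Wassermann \cite{Was98}.

The main result of \cite{Gui21} (section 4.6 there) compares them. It concerns a rigid tensor category $\mc C$ of unitary energy-bounded $V$-modules, generated by irreducible modules in each of which a non-zero homogeneous vector is chosen. The smeared intertwining operators of these vectors are required to commute strongly with causally disjoint smeared vertex operators (the \emph{strong intertwining property}) and with one another (the \emph{strong braiding property}). The conclusions are as follows.
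\begin{enumerate}
\item Every $W_i\in\mc C$ integrates to an $\mc A_V$-module $\mc H_i$, and the functor $\mathfrak F:W_i\mapsto\mc H_i$ is fully faithful.
\item The smeared intertwining operators determine a conformal \emph{categorical extension} of $\mc A_V$. This is a system of bounded operators $L$ and $R$ that create charges on the left and on the right.
\item $\mathfrak F$ is an equivalence of unitary ribbon categories onto its image.
\end{enumerate}

Gui's proof has several layers. The first conclusion, and the positivity of a canonical form $\Lambda$ on $W_i\boxtimes W_j$, come from \cite{Gui19a,Gui19b}. One categorical extension is then built from Connes fusion, a second is built in stages from the phases of smeared intertwining operators, and a uniqueness theorem identifies the two. In \cite{Gui26} Gui removed the strong braiding hypothesis by adding a further layer, a theory of closed unbounded operators in categorical extensions. The recent preprint \cite{OAI26}, which treats all unitary strongly rational VOAs, obtains its tensor embedding by verifying the hypotheses of \cite{Gui26}.

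We prove the three conclusions directly, assuming neither strong braiding nor the positivity of $\Lambda$. The statement is therefore essentially that of \cite{Gui26}; what is new is the proof. We do not revisit the verification of the hypotheses in examples, or the essential surjectivity of $\mathfrak F$.

\subsubsection*{The four-point formula}

Let $a_1,a_2$ be products of smeared intertwining operators localized in an interval $I$, with total charge $W_i$. Let $B_1,B_2:\mc H_0\to\mc H_j$ be bounded smooth intertwiners localized in the complementary interval. We shall prove
\begin{align}\label{intro}
\Lambda(a_1B_1\Omega|a_2B_2\Omega)=\bk{\pi_i(B_2^*B_1)a_1\Omega|a_2\Omega}.
\end{align}
The reason is that the neutral operator obtained from $a_1$ and the adjoint of $a_2$ commutes with the smeared intertwining operators of the complementary interval. These create a dense set of vectors from the vacuum, and this forces the neutral operator to commute with $B_1$ as well.

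The right side of \eqref{intro} is the inner product of Connes fusion. So $\Lambda$ is positive, and $a\Omega\mapsto aB\Omega$ is a bounded operator $R(B)$. The mirror image of the same argument gives bounded operators $L(A)$ that commute with the $R(B)$. All charges are handled at once, and only the defining formulas of Connes fusion are needed.

\subsubsection*{Relation to earlier work}

Lemma \ref{borchers} is a form of Borchers' transitivity of locality \cite{Bor60}; see also \cite{BY94} and \cite[theorem 8.1]{CKLW18}. Identifying a four-point function with the Connes inner product is Wassermann's idea. It was used to prove positivity by Gui \cite{Gui19b} and Tener \cite{Ten24}. The form $\Lambda$, its non-degeneracy via rigidity, smoothing by rotations, and the idea behind proposition \ref{integrable} are from \cite{Gui19a,Gui19b}. The preprint \cite{OAI26} also works with a non-degenerate fusion form before its positivity is known. The operators $\mc L,\mc R,L,R$ and the notion of left and right operators are from \cite{Gui21}, and the use of products of unbounded smeared operators is from \cite{Gui26}.

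No theorem of \cite{Gui19b,Gui21,Gui26} is used below. We rely on Huang--Lepowsky theory, basic facts on adjoint and smeared intertwining operators, the construction of $\mc A_V$, and standard properties of conformal nets. Each input is stated where it is needed.

\subsubsection*{Outline of the paper}

Chapter 2 recalls Connes fusion and proves the transitivity lemma. Chapter 3 defines $\Lambda$ and integrates the modules. In chapter 4 we prove \eqref{intro}, construct $L$ and $R$, and deduce the main result, theorem \ref{main}. Section \ref{last} derives strong braiding and conformal covariance.

\section{Conformal nets and Connes fusion}

\subsection{Modules and smooth operators}

Inner products are linear in the first variable. A set of vectors is \textbf{total} if its span is dense. An \textbf{interval} is a set $I=(s,t)\subset\mathbb R$ with $0<t-s<2\pi$; it stands for an arc of $S^1$ with a branch of the argument. Its clockwise complement is $I'=(t-2\pi,s)$.

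Let $\mc A$ be a conformal net on $\mc H_0$ with vacuum $\Omega$. We leave aside the trivial case $\mc H_0=\mathbb C\Omega$, where our results are immediate. The algebras $\mc A(I)$ are additive, satisfy Haag duality $\mc A(I)'=\mc A(I')$, have $\Omega$ as a cyclic vector, and are type III factors (see \cite{GL96}). An $\mc A$-module is a separable Hilbert space $\mc H_i$ with compatible normal unital representations $\pi_i$ of the $\mc A(I)$. Put
\[
\mc B_i(I)=\Hom_{\mc A(I')}(\mc H_0,\mc H_i).
\]
By Haag duality, $A_2^*A_1\in\mc A(I)$ for $A_1,A_2\in\mc B_i(I)$. If $\mc H_i\neq0$, the type III property provides a unitary $U\in\mc B_i(I)$, and then $\mc B_i(I)=U\mc A(I)$.

Our modules will carry a positive self-adjoint operator $L_0$ such that $\alpha_t=\mathrm{Ad}\,e^{\im tL_0}$ satisfies $\alpha_t\pi_i=\pi_i\alpha_t$. Let $\mc H_i^\infty$ be the space of smooth vectors of $L_0$. A \textbf{smooth operator} is a linear map $a:\mc H_i^\infty\to\mc H_j^\infty$ that has a formal adjoint $a^\dagger:\mc H_j^\infty\to\mc H_i^\infty$. Smooth operators are closable. \emph{Two smooth operators that agree on a total set are equal}, because their formal adjoints are then equal.

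Let $\mc B_i^\infty(I)$ consist of those $A$ that lie in $\mc B_i(I_0)$ for some $I_0\Subset I$ and for which $t\mapsto\alpha_t(A)$ is smooth in norm. These are smooth operators. The set $\mc A^\infty(I)=\mc B_0^\infty(I)$ is a $*$-algebra, and each $\pi_i$ maps it to smooth operators.

Every $A\in\mc B_i(I)$ is a strong limit of a bounded net in $\mc B_i^\infty(I)$. Indeed, write $A=Ux$ with $U\in\mc B_i(I_0)$ unitary and $I_0\Subset I$. By additivity and Kaplansky's theorem, approximate $x$ by elements localized in intervals $I_1\Subset I$. Then average over small rotations against a smooth function. In particular, $\mc B_i^\infty(I)\Omega$ is dense in $\mc H_i$.

\subsection{Connes fusion}\label{connes}

We recall the structure of $\Rep(\mc A)$ as defined in \cite{Was98} and \cite[chapter 2]{Gui21}. The Hilbert space $\mc H_i(I)\boxtimes\mc H_j$ is the completion of $\mc B_i(I)\otimes\mc H_j$ for
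\[
\bk{A_1\otimes\eta_1|A_2\otimes\eta_2}=\bk{\pi_j(A_2^*A_1)\eta_1|\eta_2}.
\]
The space $\mc H_i\boxtimes\mc H_j(I')$ is defined symmetrically, and the two are identified by $A\otimes B\Omega=A\Omega\otimes B$. An inclusion of intervals induces a unitary between the corresponding fusions. Composing these unitaries and their inverses along a chain of intervals in $\mathbb R$ gives the \textbf{path continuation} from $\mc H_i(I)\boxtimes\mc H_j$ to $\mc H_i(K)\boxtimes\mc H_j$. With $I_+=(0,\pi)$ and $I_-=(-\pi,0)$, one sets
\[
\mc H_i\boxtimes\mc H_j=\mc H_i(I_+)\boxtimes\mc H_j=\mc H_i\boxtimes\mc H_j(I_-).
\]
The remaining data are these.
\begin{itemize}
\item An element $x\in\mc A(K)$ acts, after path continuation to $K$, by $A\otimes\eta\mapsto\pi_i(x)A\otimes\eta$. Morphisms act by $A\otimes\eta\mapsto SA\otimes T\eta$.
\item For $A\in\mc B_i(I_+)$ and $B\in\mc B_j(I_-)$, the associator is $(A\otimes\chi)\otimes B\mapsto A\otimes(\chi\otimes B)$. The unitors are $A\otimes\chi\mapsto A\chi$ and $\chi\otimes B\mapsto B\chi$, where $\chi\in\mc H_0$.
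\item The braiding $\mathbb B_{i,j}$ is path continuation from $I_+$ to $I_-$, followed by the flip $\mc H_i(I_-)\boxtimes\mc H_j\to\mc H_j\boxtimes\mc H_i(I_-)$.
\item The twist of an irreducible module is the rotation by $2\pi$ in the representation of $\widetilde{\mathrm{PSU}}(1,1)$ that implements M\"obius covariance. This representation is unique, since the group has no non-trivial characters.
\end{itemize}

\subsection{Transitivity of locality}

Fix $I$ and a module $\mc H_j$. Let $\mc S$ be the set of smooth operators $s:\mc H_0^\infty\to\mc H_j^\infty$ such that $sx=\pi_j(x)s$ for all $x\in\mc A^\infty(I)$. It contains $\mc B_j^\infty(I')$.

\begin{lm}\label{borchers}
Let $c_0$ and $c_j$ be smooth operators on $\mc H_0^\infty$ and $\mc H_j^\infty$, and assume that $c_0$ commutes with $\mc A^\infty(I')$. Suppose that
\[
c_js\Omega=sc_0\Omega
\]
for all $s$ in a subset $\mc S_0\subset\mc S$ with $\mc S_0\Omega$ total in $\mc H_j$. Then the same holds for all $s\in\mc S$.
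\end{lm}

\begin{proof}
The closure $\ovl{c_0}$ commutes with $\mc A(I')$, so it is affiliated with $\mc A(I)$ by Haag duality. Let $e_n$ be the spectral projection of $|\ovl{c_0}|$ for $[0,n]$, and put $x_n=\ovl{c_0}e_n\in\mc A(I)$. Then $x_n\Omega\to c_0\Omega$ and $x_n^*\Omega=e_nc_0^\dagger\Omega\to c_0^\dagger\Omega$.

Let $s,s'\in\mc S$. The identity
\[
\bk{x\Omega|s^\dagger s'\Omega}=\bk{s'^\dagger s\Omega|x^*\Omega}
\]
holds for $x\in\mc A^\infty(I)$, and so for $x\in\mc A(I)$ by weak continuity. Taking $x=x_n$ and letting $n\to\infty$ gives
\begin{align}\label{swap}
\bk{sc_0\Omega|s'\Omega}=\bk{s\Omega|s'c_0^\dagger\Omega}.
\end{align}
When $s\in\mc S_0$, the left side is $\bk{s\Omega|c_j^\dagger s'\Omega}$. Hence $c_j^\dagger s'\Omega=s'c_0^\dagger\Omega$ for every $s'\in\mc S$. Substituting this into \eqref{swap}, we get $\bk{sc_0\Omega|s'\Omega}=\bk{c_js\Omega|s'\Omega}$ for all $s,s'\in\mc S$.
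\end{proof}

\section{VOAs and their intertwining operators}

\subsection{Tensor categories of VOAs}

Let $V=W_0$ be a unitary VOA of CFT type. Let $\mc C$ be a full category of unitarizable $V$-modules, each a finite direct sum of irreducible ones. We assume that $\mc C$ contains $V$ and is closed under isomorphisms, submodules, finite direct sums, contragredients, and $\boxtimes$. Write $W_{ik}=W_i\boxtimes W_k$. The complex conjugate of $W_i$, which is isomorphic to its contragredient, is denoted by $W_{\bar i}$. Associators and unitors are suppressed.

\begin{cond}\label{A}
$\mc C$ is a ribbon category with braiding $\beta$ and twist $e^{2\pi\im L_0}$, and has the Huang--Lepowsky description:
\begin{itemize}
\item[(a)] There are intertwining operators $\mc L_i$ of type $\binom{ik}{i~k}$, natural in $W_i$ and $W_k$. Every intertwining operator of type $\binom{l}{i~k}$ is $T\mc L_i$ for a unique morphism $T:W_{ik}\to W_l$. In particular, the coefficients of $\mc L_i$ span $W_{ik}$. For $i=0$ and for $k=0$, $\mc L_i$ is the vertex operator and the creation operator respectively.
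\item[(b)] Products $\mc Y_1(w,z)\mc Y_2(w',\zeta)$ of intertwining operators converge absolutely for $|z|>|\zeta|>0$. They continue to multivalued holomorphic functions of distinct $z,\zeta\in\mathbb C^\times$. For $z>\zeta>z-\zeta>0$,
\[
\mc L_i(w,z)\mc L_j(w',\zeta)=\mc L_{ij}(\mc L_i(w,z-\zeta)w',\zeta).
\]
\item[(c)] $\beta_{j,i}\mc L_j(w',z)w=e^{zL_{-1}}\mc L_i(w,e^{\im\pi}z)w'$.
\end{itemize}
\end{cond}

This holds when $V$ is regular \cite{Hua95,Hua05,Hua08}. It also holds under the more general standing assumptions of \cite[section 4.1]{Gui21}.

For an intertwining operator $\mc Y$ and $t\in\mathbb R$, put
\[
\mc Y[w](t)=e^{\im tL_0}\mc Y(w,1)e^{-\im tL_0}=\mc Y(e^{\im tL_0}w,e^{\im t})=\sum_{n\in\mathbb R}\mc Y[w]_ne^{-\im nt}.
\]
We call $\mc Y[w]$ a \textbf{field}. Its mode $\mc Y[w]_n$ lowers weights by $n$. For two composable fields $\phi,\psi$, the matrix coefficients of $\phi(s)r^{L_0}\psi(t)$ converge as $r\nearrow1$, locally uniformly on $s-t\notin2\pi\mathbb Z$, by (b). The limit is denoted by $\phi(s)\psi(t)$.

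We use the commutativity of intertwining operators in the form
\begin{align}\label{comm}
\mc L_i[w](s)\mc L_j[w'](t)=(\beta_{j,i}\otimes1)\mc L_j[w'](t)\mc L_i[w](s)\qquad(t<s<t+2\pi).
\end{align}
This is the standard consequence of (b) and (c); see \cite[proposition 2.12]{Gui19a}. Near the diagonal, (b) writes both sides as iterates, and (c) with Taylor's formula turns one iterate into the other.

Define $\mc R_j=\beta_{j,k}\mc L_j$, of type $\binom{kj}{j~k}$. Apply $1\otimes\beta_{j,k}$ to \eqref{comm}. By naturality and the hexagon axiom $\beta_{j,ik}=(1\otimes\beta_{j,k})(\beta_{j,i}\otimes1)$, we obtain
\begin{align}\label{LR}
\mc L_i[w](s)\mc R_j[w'](t)=\mc R_j[w'](t)\mc L_i[w](s)\qquad(t<s<t+2\pi).
\end{align}

\subsection{The forms $\Lambda$}

A \textbf{form} on a module will mean a non-degenerate invariant sesquilinear form $(\cdot|\cdot)$. Equivalently, it is $\bk{S\,\cdot|\cdot}$ for an invariant inner product and a module automorphism $S$. Until corollary \ref{positive}, the objects of $\mc C$ are modules with forms, not necessarily positive or Hermitian. The form on $V$ is always its inner product. Adjoints with respect to forms are defined by
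\[
(\zeta|T\chi)=(T^\sharp\zeta|\chi).
\]
Thus $T^\sharp$ differs from $T^\dagger$ by module automorphisms on either side.

Given inner products, there is an antilinear bijection $\mc Y\mapsto\mc Y^\dagger$ from intertwining operators of type $\binom{l}{i~k}$ to those of type $\binom{k}{\bar i~l}$ such that
\[
\mc Y[w](t)^\dagger=\mc Y^\dagger[w^\star](t),\qquad w^\star=\ovl{e^{\im\pi L_0}e^{-L_1}w};
\]
see \cite[section 5.5]{FHL93} and \cite[section 1.3]{Gui19a}. By condition \ref{A}(a), there is therefore a unique morphism $\ev_i:W_{\bar ii}\to V$ such that the creation operator satisfies $\mc L_i[w](t)^\sharp=\ev_i\mc L_{\bar i}[w^\star](t)$. There is also a unique invariant sesquilinear form $\Lambda$ on $W_{ik}$ with
\begin{align}\label{Lambda}
\Lambda\big(\zeta\,\big|\,\mc L_i[w](t)\chi\big)=\big((\ev_i\otimes1)\mc L_{\bar i}[w^\star](t)\zeta\,\big|\,\chi\big).
\end{align}
To construct it, choose inner products on $W_k$ and $W_{ik}$, and let $S$ represent the form on $W_k$. Then $S(\ev_i\otimes1)\mc L_{\bar i}=(T\mc L_i)^\dagger$ for a unique endomorphism $T$ of $W_{ik}$, and we put $\Lambda(\zeta|\xi)=\bk{\zeta|T\xi}$.

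By condition \ref{A}(b), $(\ev_i\otimes1)\mc L_{\bar i}\mc L_i$ is the iterate of the vertex operator with the annihilation operator $\ev_i\mc L_{\bar i}$. So for unitary modules \eqref{Lambda} is the transport formula by which $\Lambda$ is defined in \cite{Gui19b,Gui21}.

\begin{lm}
$\Lambda$ is non-degenerate.
\end{lm}

\begin{proof}
Let $\iota$ be the inclusion of a submodule of $W_{ik}$. By \eqref{Lambda}, its image lies in the left radical of $\Lambda$ exactly when $(\ev_i\otimes1)(1\otimes\iota)=0$.

For $k=0$, $\Lambda$ is the given form on $W_i$. Hence the morphism from $W_i$ to the dual of $W_{\bar i}$ that corresponds to $\ev_i$ by rigidity is injective. Both modules have the same length, so it is invertible, and $\ev_i$ is the evaluation of a duality. For any $k$, the zigzag identity now shows that $(\ev_i\otimes1)(1\otimes\iota)=0$ forces $\iota=0$.
\end{proof}

From now on, tensor products carry the form $\Lambda$.

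\begin{pp}\label{forms}
(a) The associators, unitors and braidings preserve the forms, and $(S\otimes T)^\sharp=S^\sharp\otimes T^\sharp$ for morphisms $S,T$.

(b) Relation \eqref{LR} remains true if $\mc L_i[w](s)$, or $\mc R_j[w'](t)$, or both, are replaced by their $\sharp$-adjoints.
\end{pp}

\begin{proof}
Let $\Lambda'$ be the form on $W_{kj}$ obtained by transporting $\Lambda$ from $W_{jk}$ along $\beta_{j,k}$. For the moment, take adjoints of $\mc L$ using $\Lambda$, and of $\mc R$ using $\Lambda'$. Then \eqref{Lambda}, the hexagon axiom and naturality give
\[
\mc L_i[w]^\sharp=(\ev_i\otimes1)\mc L_{\bar i}[w^\star],\qquad
\mc R_j[w']^\sharp=\mc L_j[w']^\sharp\beta_{j,k}^{-1}=(1\otimes\ev_j\beta_{\bar j,j}^{-1})\mc R_{\bar j}[w'^\star].
\]
So, with this convention, (b) follows from \eqref{LR} and naturality.

Consider two forms on $W_{ikj}$: the form $\Lambda$ on $W_i\boxtimes(W_{kj},\Lambda')$, and the form $\Lambda'$ on $(W_{ik},\Lambda)\boxtimes W_j$. Call them $(\cdot|\cdot)_1$ and $(\cdot|\cdot)_2$. Abbreviate $\mc L=\mc L_i[w](s)$ and $\mc R=\mc R_j[w'](t)$, with $t<s<t+2\pi$. For homogeneous $\zeta\in W_{ikj}$ and $\chi\in W_k$,
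\[
(\zeta|\mc L\mc R\chi)_1=(\mc R^\sharp\mc L^\sharp\zeta|\chi)=(\mc L^\sharp\mc R^\sharp\zeta|\chi)=(\zeta|\mc R\mc L\chi)_2=(\zeta|\mc L\mc R\chi)_2 .
\]
Up to a phase and a complex conjugation, the difference of $(\zeta|\mc Lr^{L_0}\mc R\chi)_1$ and $(\zeta|\mc Lr^{L_0}\mc R\chi)_2$ is a series in powers of $re^{\im(t-s)}$. It continues analytically across an arc on which it vanishes, so all its coefficients are zero. The modes of $\mc R_j$ span $W_{kj}$, and those of $\mc L_i$ span $W_{ikj}$. Hence the two forms agree.

Taking $k=0$ gives $\Lambda=\Lambda'$. This proves (b), and shows that braidings and unitors preserve the forms. The case of general $k$ then shows the same for associators. Finally, $(1\otimes T)^\sharp=1\otimes T^\sharp$ by \eqref{Lambda} and naturality, and conjugating by $\beta$ gives $(S\otimes1)^\sharp=S^\sharp\otimes1$.
\end{proof}

\subsection{Smeared intertwining operators}

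Let $\mc H_k$ be the completion of $W_k$ for an invariant inner product. Morphisms are bounded by semisimplicity, so the choice of inner product affects neither $\mc H_k$ nor $\mc H_k^\infty$.

A field $\phi$ is \textbf{energy-bounded} if $\|\phi_n\chi\|\leq M(1+|n|)^p\|(1+L_0)^q\chi\|$ for some $M,p,q\geq0$. Then $\phi^\sharp$ is also energy-bounded. For $f\in C_c^\infty(I)$, the rapid decay of the Fourier transform of $f$ makes $\phi(f)=\int\phi(t)f(t)dt$ a smooth operator, with
\[
\phi(f)^\sharp=\phi^\sharp(\bar f),\qquad \alpha_t(\phi(f))=\phi(f(\cdot-t));
\]
see \cite[section 3.2]{Gui19a}. For homogeneous $w$, the $\mc Y[w](f)$ are the usual smeared intertwining operators, up to multiplying $f$ by a non-vanishing function.

For energy-bounded fields, \eqref{LR} and proposition \ref{forms}(b) remain true after smearing with $f\in C_c^\infty(I)$ and $g\in C_c^\infty(I')$. Indeed, a matrix coefficient of $\phi(f)r^{L_0}\psi(g)$ is the integral of that of $\phi(s)r^{L_0}\psi(t)$ against $f(s)g(t)$, and the integrand converges uniformly as $r\nearrow1$.

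\begin{cond}\label{B}
$V$ is strongly local, and the vertex operators $Y_k$ of every $W_k\in\mc C$ are energy-bounded.
\end{cond}

By \cite{CKLW18}, the closures of the $Y_0[v](g)$, with $v\in V$ homogeneous and $g\in C_c^\infty(J)$, generate the algebras $\mc A(J)$ of a conformal net $\mc A=\mc A_V$. Let $\mc M(J)$ be the von Neumann algebra generated in the same way by the $\bigoplus_kY_k[v](g)$. Here the sum is over the irreducible objects of $\mc C$, up to isomorphism. An element $y\in\mc M(J)$ has a component $y_k$ on $\mc H_k$ for every $W_k\in\mc C$, and these components commute with all morphisms.

\begin{df}
A homogeneous $w\in W_i$ has the \textbf{strong intertwining property} if the following holds for every $W_k\in\mc C$. The field $\mc L_i[w]$ is energy-bounded on $W_k$, and for all $I$, $f\in C_c^\infty(I)$ and $y\in\mc M(I')$,
\[
y_{ik}\,\ovl{\mc L_i[w](f)}\subset\ovl{\mc L_i[w](f)}\,y_k .
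\]
\end{df}

This says that $\mc L_i[w](f)$ commutes strongly with the smeared vertex operators localized in $I'$, as in \cite{Gui21}. The same is then true of $\mc R_i[w](f)$.

\begin{cond}\label{C}
There is a set $\mc F$ of irreducible objects such that every irreducible object of $\mc C$ occurs in a tensor product of members of $\mc F$. Each $W_i\in\mc F$ contains a non-zero homogeneous vector $w_i$ with the strong intertwining property.
\end{cond}

We assume conditions \ref{A}--\ref{C} in all that follows. Call a set $D\subset\mc H_k^\infty$ \textbf{ample} if it is total and, for each $\chi\in D$, contains $e^{\im tL_0}\chi$ for all small $t$. Examples are $\mc H_0^\infty$ and $\mc A^\infty(I)\Omega$.

\begin{lm}\label{dense}
Let $D\subset\mc H_k^\infty$ be ample, let $W_i\in\mc C$, and let $I$ be an interval. The vectors
\[
(T\otimes1)\mc L_{i_1}[w_{i_1}](f_1)\cdots\mc L_{i_n}[w_{i_n}](f_n)\chi
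\]
are total in $\mc H_{ik}$, where $W_{i_m}\in\mc F$, $f_m\in C_c^\infty(I)$, $\chi\in D$, and $T:W_{i_1\cdots i_n}\to W_i$ is a morphism. The analogous statement holds for $\mc R$.
\end{lm}

\begin{proof}
By induction and semisimplicity, it suffices to show that for $W_i\in\mc F$ the set $D_1$ of all $\mc L_i[w_i](f)\chi$ is ample. Applying $\beta$ gives the same for $\mc R$. The condition on rotations is clear.

Let $\xi\in D_1$ and $\zeta\perp D_1$. The function $t\mapsto\bk{e^{\im tL_0}\xi|\zeta}$ vanishes near $0$ and extends holomorphically to the upper half-plane, so it vanishes identically. Thus $D_1^\perp$ is rotation invariant, and is the closed span of its homogeneous vectors. For such a vector $\zeta$ we have $\mc L_i[w_i](f)^\dagger\zeta\perp D$, so $\mc L_i[w_i](f)^\dagger\zeta=0$ for all $f\in C_c^\infty(I)$. Different modes contribute different weights. Hence $\zeta$ is orthogonal to the span $N$ of the spaces $\mc L_i[w_i]_nW_k$.

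It remains to show that $N=W_{ik}$. For $v\in V$, $\chi\in W_k$ and large $p$, the Jacobi identity gives
\[
(x_1-x_2)^pY_{ik}(v,x_1)\mc L_i(w_i,x_2)\chi=(x_1-x_2)^p\mc L_i(w_i,x_2)Y_k(v,x_1)\chi\equiv0\pmod N.
\]
The powers of $x_2$ on the left are bounded below, so the factor $(x_1-x_2)^p$ can be cancelled. Therefore $N$ is a submodule. Modulo $N$, $\mc L_i$ is an intertwining operator that vanishes at $w_i$. By the Jacobi identity, the vectors at which it vanishes form a submodule of $W_i$. Since $W_i$ is irreducible, it vanishes identically, and $N=W_{ik}$.
\end{proof}

\subsection{Strong integrability}

\begin{pp}\label{integrable}
Every $W_k\in\mc C$ is strongly integrable: there is an $\mc A$-module structure $\pi_k$ on $\mc H_k$ that sends $\ovl{Y_0[v](g)}$ to $\ovl{Y_k[v](g)}$. It satisfies $\alpha_t\pi_k=\pi_k\alpha_t$. The functor $\mathfrak F:W_k\mapsto\mc H_k$ is fully faithful.
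\end{pp}

\begin{proof}
The map $y\mapsto y_0$ is a normal surjection $\mc M(I')\to\mc A(I')$. Suppose that $y_0=0$. By the strong intertwining property, $y$ kills all the vectors of lemma \ref{dense} with $D=\mc H_0^\infty$. So $y=0$, and the map is an isomorphism. Define $\pi_k(y_0)=y_k$. This is compatible with inclusions of intervals, rotations and morphisms, because the generators of $\mc M$ are.

The functor is plainly faithful. Let $T\in\Hom_{\mc A}(\mc H_i,\mc H_j)$. For $\xi\in W_i$, $\eta\in W_j$ and $g$ supported in an interval,
\[
\bk{TY_i[v](g)\xi|\eta}=\bk{T\xi|Y_j[v](g)^\dagger\eta}.
\]
By a partition of unity, this holds for all smooth $g$ on $S^1$, and so for every mode of $v$. The mode $L_0$ shows that $T$ preserves weight spaces. The other modes then show that $T$ restricts to a morphism $W_i\to W_j$.
\end{proof}

Now that $\mc H_k$ is an $\mc A$-module, $\mc B_k^\infty(I)\Omega$ is a further example of an ample set.

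\section{Left and right operators}

\subsection{Words}

A \textbf{left family} of charge $W_i$ is a collection $a$ of smooth operators $a_k:\mc H_k^\infty\to\mc H_{ik}^\infty$ that is natural in $W_k\in\mc C$. A \textbf{right family} of charge $W_j$ is a natural collection $b$ of smooth operators $b_k:\mc H_k^\infty\to\mc H_{kj}^\infty$. We usually omit the subscript $k$.

There are three operations on left families: linear combinations at a fixed charge, composition, and $a\mapsto(T\otimes1)a$ for a morphism $T$ of charges. Right families have the mirror operations. We say that $a$ and $b$ \textbf{commute adjointly} if, for every $k$,
\[
a_{kj}b_k=b_{ik}a_k,\qquad a_{kj}^\sharp b_{ik}=b_ka_k^\sharp .
\]
By naturality and proposition \ref{forms}(a), this relation is preserved by the three operations on either side.

The \textbf{left words} in $I$ are the left families generated under these operations by two kinds of letters:
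\begin{itemize}
\item $\mc L_i[w](f)$, where $w$ has the strong intertwining property and $f\in C_c^\infty(I)$;
\item $\pi(x)=(\pi_k(x))_k$, of charge $V$, where $x\in\mc A^\infty(I)$.
\end{itemize}
The \textbf{right words} in $I$ are generated by the $\mc R_i[w](f)$ and the $\pi(x)$.

\begin{lm}\label{words}
(a) Left words in $I$ commute adjointly with right words in $I'$.

(b) As $a$ runs over the left words in $I$ of charge $W_i$, the vectors $a\Omega$ are dense in $\mc H_i$. The same holds for right words.

(c) If $a$ is a left word in $I$ of charge $W_i$, then $\hat a=(\beta_{i,k}a_k)_k$ is a right word in $I$.
\end{lm}

\begin{proof}
It suffices to check (a) on letters. There it follows from the smeared versions of \eqref{LR} and proposition \ref{forms}(b), the strong intertwining property, and the locality of $\mc A$.

Part (b) is lemma \ref{dense} with $D=\mc A^\infty(I)\Omega$.

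Part (c) is true for letters, and is clearly preserved by linear combinations and morphisms. For $a_1,a_2$ of charges $W_i,W_j$, the hexagon axioms give $\hat a_1\hat a_2=(1\otimes\beta_{i,j})\widehat{a_1a_2}$. So it is also preserved by composition.
\end{proof}

\begin{df}
A \textbf{left operator} in $I$ is a left family that commutes adjointly with all right words in $I'$. A \textbf{right operator} in $I'$ is a right family that commutes adjointly with all left words in $I$.
\end{df}

Both classes are closed under the three operations, and they contain the corresponding words.

\subsection{The four-point formula}

\begin{pp}\label{four}
Let the forms on $W_i$ and $W_j$ be inner products. For left operators $a_1,a_2$ in $I$ of charge $W_i$, and for $B_1,B_2\in\mc B_j^\infty(I')$,
\begin{align}\label{fourpoint}
\Lambda(a_1B_1\Omega|a_2B_2\Omega)=\bk{\pi_i(B_2^*B_1)a_1\Omega|a_2\Omega}.
\end{align}
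\end{pp}

\begin{proof}
Put $c=a_2^\sharp a_1$, a collection of smooth operators $c_k$ on $\mc H_k^\infty$. It commutes with all right words in $I'$. In particular $c_0$ commutes with $\mc A^\infty(I')$, and $c_jb\Omega=bc_0\Omega$ for each right word $b$ in $I'$ of charge $W_j$.

By lemma \ref{words}, the vacuum components of these $b$ form a set $\mc S_0$ as in lemma \ref{borchers}. Hence $c_jB_1\Omega=B_1c_0\Omega$, and the left side of \eqref{fourpoint} is
\[
\bk{c_jB_1\Omega|B_2\Omega}=\bk{B_2^*B_1\,a_2^\sharp a_1\Omega|\Omega}=\bk{a_2^\sharp\pi_i(B_2^*B_1)a_1\Omega|\Omega}.
\]
The last step uses that $\pi(B_2^*B_1)$ is a right word in $I'$.
\end{proof}

\begin{co}\label{positive}
If $W_i$ and $W_j$ are unitary, then $\Lambda$ is an inner product on $W_{ij}$.
\end{co}

\begin{proof}
Any matrix $(B_q^*B_p)_{q,p}$ over $\mc A(I')$ is positive. So \eqref{fourpoint} shows that $\Lambda$ is positive semidefinite on the span of the vectors $aB\Omega$. This span is dense by lemma \ref{dense}, and $\Lambda$ is bounded and non-degenerate.
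\end{proof}

From now on, all objects of $\mc C$ are unitary modules. By proposition \ref{forms}, $\mc C$ is a braided $C^*$-tensor category, and $\sharp=\dagger$. Adjoint commutativity is now symmetric in left and right. Therefore \emph{the proof of proposition \ref{four} also applies with left and right exchanged}.

\subsection{Bounded left and right operators}

\begin{pp}\label{bounded}
For $B\in\mc B_j^\infty(I')$ there is a right family $R(B)$ of bounded operators with these properties.
\begin{itemize}
\item[(a)] $R(B)a\Omega=aB\Omega$ for every left operator $a$ in $I$, and $R(B)_0=B$.
\item[(b)] $R(B_2)^*R(B_1)=\pi(B_2^*B_1)$, and the ranges of the $R(B)_i$ are total in $\mc H_{ij}$.
\item[(c)] $R(B)$ commutes adjointly with every left operator in $I$.
\end{itemize}
Symmetrically, each $A\in\mc B_i^\infty(I)$ gives a left family $L(A)$ with the mirror properties. In particular, $L(A)$ commutes adjointly with every right operator in $I'$.
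\end{pp}

\begin{proof}
By \eqref{fourpoint} and lemma \ref{words}(b), the formula in (a) defines an operator $\mc H_i\to\mc H_{ij}$ of norm at most $\|B\|$, linear in $B$. The identity in (b) is \eqref{fourpoint}, and the ranges are total by lemma \ref{dense}. Replacing $a$ by $(T\otimes1)a$ shows naturality. Taking $a=\pi(x)$ gives $R(B)_0=B$.

Next we check smoothness. For small $t$ we have $\alpha_t(R(B))=R(\alpha_t(B))$, as one sees on the vectors $a\Omega$ with $a$ a left word in a fixed $I_0\Subset I$. Since $R$ is a linear contraction, $t\mapsto\alpha_t(R(B))$ is smooth in norm. So $R(B)$ and its adjoint preserve smooth vectors.

Let $a,a_1$ be left operators in $I$. Then
\[
R(B)\,a\,a_1\Omega=aa_1B\Omega=a\,R(B)\,a_1\Omega ,
\]
so $R(B)a=aR(B)$. Consequently, for $B_1\in\mc B_j^\infty(I')$,
\[
R(B)^*a\,R(B_1)=\pi(B^*B_1)a=a\,\pi(B^*B_1)=aR(B)^*\,R(B_1).
\]
The ranges of the $R(B_1)$ are total, so $R(B)^*a=aR(B)^*$. Taking formal adjoints completes (c).
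\end{proof}

\begin{thm}\label{extension}
For every interval $I$ and every $A\in\mc B_i(I)$ there are bounded operators
\[
L(A,I):\mc H_k\to\mc H_{ik},\qquad R(A,I):\mc H_k\to\mc H_{ki}.
\]
They are linear in $A$, natural in $W_k$, intertwine $\mc A(I')$, and equal $A$ when $k=0$. Moreover:
\begin{itemize}
\item[(a)] (Isotony) They do not change when $I$ is enlarged.
\item[(b)] (Inner products) $L(A_2,I)^*L(A_1,I)=\pi(A_2^*A_1)$, and the ranges of the $L(A,I)$ are total.
\item[(c)] (Locality) $L(A,I)$ and $R(B,I')$ commute adjointly for all $B\in\mc B_j(I')$. In particular, $L(A,I)B=R(B,I')A$ on $\mc H_0$.
\item[(d)] (Braiding) $R(A,I)=\beta_{i,k}L(A,I)$.
\item[(e)] (Linearity) $L(T\pi_i(x)Ay,I)=(T\otimes1)\pi(x)L(A,I)\pi(y)$ for morphisms $T$ and $x,y\in\mc A(I)$.
\end{itemize}
\end{thm}

\begin{proof}
First let $A\in\mc B_i^\infty(I)$ and $B\in\mc B_j^\infty(I')$. Take $L(A,I)$ from proposition \ref{bounded}. Take $R(A,I)$ from the same proposition applied to the interval $I'+2\pi$, whose clockwise complement is $I$. These operators intertwine $\mc A(I')$ because they commute with the letters localized there.

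Part (b) has been proved. For (a), test the defining formulas on words in the complement of the larger interval. For (c), note that $R(B,I')$ is a right operator in $I'$ by proposition \ref{bounded}(c), and that $L(A,I)$ commutes adjointly with all right operators in $I'$.

For (d), let $a$ be a left word in $I$ of charge $W_i$. By (c),
\[
L(A,I)^*aB\Omega=L(A,I)^*R(B,I')a\Omega=BA^*a\Omega .
\]
By lemma \ref{words}(c), $\hat a$ is a right word in $I$, and $\hat a\Omega=a\Omega$. The mirror computation gives
\[
R(A,I)^*\hat aB\Omega=R(A,I)^*L(B,I'+2\pi)\hat a\Omega=BA^*a\Omega .
\]
The vectors $aB\Omega$ are total, so $R(A,I)^*\beta_{i,j}=L(A,I)^*$. This is (d), since $\beta_{i,j}$ is unitary.

By (b) and the normality of $\pi_k$, if a bounded net in $\mc B_i^\infty(I)$ converges strongly, then so do its images under $L$ and $R$. This extends $L$ and $R$ to $\mc B_i(I)$, and (a)--(d) pass to the limit. Finally, by (c), both sides of (e) send $B\Omega$ to $(T\otimes1)\pi(x)R(B,I')Ay\Omega$.
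\end{proof}

Label these operators by the vectors $A\Omega$. Theorem \ref{extension} then says that they form a closed vector-labeled categorical extension of $\mc A$ in the sense of \cite{Gui21}.

\subsection{Equivalence of the ribbon categories}

\begin{thm}\label{main}
Assume conditions \ref{A}--\ref{C}. Then every object of $\mc C$ is strongly integrable, the forms $\Lambda$ make $\mc C$ a braided $C^*$-tensor category, and $\mathfrak F:\mc C\to\Rep(\mc A_V)$ is a fully faithful $*$-functor. The maps
\[
\Phi_{i,j}:\mc H_i\boxtimes\mc H_j\to\mc H_{ij},\qquad A\otimes\eta\mapsto L(A,I_+)\eta,
\]
are natural unitary isomorphisms of $\mc A_V$-modules. They make $\mathfrak F$ a braided tensor functor, and $\mathfrak F$ preserves twists.

Thus the essential image of $\mathfrak F$ is closed under Connes fusion and is equivalent to $\mc C$ as a unitary ribbon category. If $V$ is regular and $\mc C$ consists of all unitary $V$-modules, where all $V$-modules are assumed unitarizable, then this image is a unitary modular tensor category.
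\end{thm}

\begin{proof}
The first assertions are proposition \ref{integrable}, corollary \ref{positive} and proposition \ref{forms}. Below, (a)--(e) refer to theorem \ref{extension}.

\emph{The tensorator.} By (b), the formula $\Phi^I(A\otimes\eta)=L(A,I)\eta$ defines a unitary $\mc H_i(I)\boxtimes\mc H_j\to\mc H_{ij}$ for each $I$. By (a), path continuation carries $\Phi^I$ to $\Phi^K$. By (e), $\Phi^K$ intertwines $\mc A(K)$ and is natural in $W_i$; naturality in $W_j$ is that of $L$. So $\Phi=\Phi^{I_+}$ is a natural unitary isomorphism of $\mc A$-modules. By (c), it also satisfies
\begin{align}\label{right}
\Phi(\xi\otimes B)=R(B,I_-)\xi\qquad(B\in\mc B_j(I_-)).
\end{align}

\emph{Unitors and associators.} On $\mc H_0$ we have $L(A,I_+)=A$ and $R(B,I_-)=B$, so $\Phi$ respects the unitors. Furthermore,
\begin{align*}
\Phi(\Phi\otimes1)\big((A\otimes\chi)\otimes B\big)&=R(B,I_-)L(A,I_+)\chi,\\
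\Phi(1\otimes\Phi)\big(A\otimes(\chi\otimes B)\big)&=L(A,I_+)R(B,I_-)\chi.
\end{align*}
These are equal by (c), so $\Phi$ respects the associators.

\emph{Braiding.} Let $A\in\mc B_i(I_-)$. By \eqref{right} and (d),
\[
\Phi_{j,i}(\eta\otimes A)=R(A,I_-)\eta=\beta_{i,j}\Phi^{I_-}(A\otimes\eta).
\]
Composing with the path continuation from $I_+$ to $I_-$ gives $\Phi_{j,i}\mathbb B_{i,j}=\beta_{i,j}\Phi_{i,j}$.

\emph{Twists.} Let $W_i$ be irreducible. Then so is $\mc H_i$, by fullness. The operators $L_0,L_{\pm1}$ integrate to a unitary representation of $\widetilde{\mathrm{PSU}}(1,1)$ on $\mc H_i$. For quasi-primary $v$ of weight $d$, the relations
\[
[L_m,Y_i[v]_n]=((d-1)m-n)Y_i[v]_{m+n}\qquad(m=0,\pm1)
\]
do not depend on the module. Integrating them as in \cite[proposition 6.4]{CKLW18} shows that $Y_i[v](g)$ and $Y_0[v](g)$ obey the same M\"obius transformation law. The smeared quasi-primary fields generate the local algebras \cite[theorem 8.1]{CKLW18}. So this representation implements the M\"obius covariance of $\pi_i$, and the twist of $\mc H_i$ is $e^{2\pi\im L_0}$.

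The last assertion follows from the modularity of $\mc C$ \cite{Hua08}.
\end{proof}

\subsection{Strong braiding and conformal covariance}\label{last}

It remains to relate theorem \ref{extension} to the phases of the smeared operators, and to diffeomorphisms.

\begin{co}
Let $w\in W_i$ and $w'\in W_j$ have the strong intertwining property. Let $a=\mc L_i[w](f)$ and $b=\mc R_j[w'](g)$, with $f\in C_c^\infty(I)$ and $g\in C_c^\infty(I')$. Then $a$ and $b$ commute strongly. The phase of $\ovl{a_k}$ is $L(A,I)$, where $A$ is the phase of $\ovl{a_0}$, and likewise for $b$.
\end{co}

\begin{proof}
Let $\ovl{a_k}=u_k|\ovl{a_k}|$ be the polar decomposition. For a bounded Borel function $h$, put $\tilde a_k=u_kh(|\ovl{a_k}|)$. Then $\tilde a_0\in\mc B_i(I)$.

For $B\in\mc B_k^\infty(I')$, both $R(B)$ and $R(B)^*$ commute with $a$ by proposition \ref{bounded}(c). Being bounded, they commute with $\ovl a$, and so with $\tilde a$. Hence
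\[
\tilde a_kB\Omega=R(B)\tilde a_0\Omega=L(\tilde a_0,I)B\Omega,
\]
that is, $\tilde a=L(\tilde a_0,I)$. Likewise $\tilde b=R(\tilde b_0,I')$. So $\tilde a$ and $\tilde b$ commute adjointly.

The choice $h(\lambda)=\lambda(1+\lambda^2)^{-1/2}$ gives strong commutativity. The choice $h=1$ gives the statement on phases.
\end{proof}

Consider the phases of the $\mc L_i[w_i](f)$ and $\mc R_i[w_i](f)$ for $W_i\in\mc F$, multiplied on the right by elements of $\pi(\mc A(I))$. By the corollary and theorem \ref{extension}(e), they are among the operators $L$ and $R$. By lemma \ref{dense}, their ranges are total. They therefore form a categorical local extension, which is the one constructed in \cite{Gui21}.

Theorem \ref{extension} gives the only closed vector-labeled categorical extension that contains it. Indeed, products of these right operators, applied to $\Omega$ and followed by morphisms, are total in every $\mc H_k$. So a natural bounded family that commutes with them is determined by its value at $\Omega$. This determines $L$, and braiding determines $R$.

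Finally, let $\mathscr G_{\mc A}$ be the central extension, defined by the vacuum representation, of the universal cover of $\mathrm{Diff}^+(S^1)$. By \cite{Hen19}, it is generated by elements supported in intervals, and it acts covariantly on every module. An element supported in $K$ acts on $\mc H_0$ by some $x\in\mc A(K)$, and on $\mc H_k$ by $\pi_k(x)$.

\begin{co}
For $g\in\mathscr G_{\mc A}$ and $A\in\mc B_i(I)$, we have $gL(A,I)g^{-1}=L(gAg^{-1},gI)$, and similarly for $R$.
\end{co}

\begin{proof}
We may assume that $g$ is supported in an interval $K$. If some interval $O$ contains $I$ and a $2\pi\mathbb Z$-translate of $K$, then $gO=O$. In that case the claim is theorem \ref{extension}(a),(e).

In general, choose $I_0\subset I$ so small that the previous case applies to it. Write $A=Uy$ with $U\in\mc B_i(I_0)$ unitary and $y\in\mc A(I)$. Then $L(A,I)=L(U,I_0)\pi(y)$, and both factors are covariant. The claim for $R$ follows from theorem \ref{extension}(d).
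\end{proof}

\end{document}
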